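# Melting of a molecular Mott insulator into a dipolar superfluid in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, with no mean-field approximation, that a number-conserving ramp converts a Mott insulator of polar molecules into a condensate in a time polynomial in the number of sites. The proof covers hard-core and three-state lattice gases with nearest-neighbor repulsion, and rotational excitations with untruncated $1/r^3$ couplings. It rests on a general inequality: the excitation gap at fixed particle number is at least half of the charge gap.

---

The transition between a Mott insulator (MI) and a superfluid [1] offers a way of building correlated states out of simple ones. One prepares a product state and slowly removes the term that stabilizes it [2]. Such ramps have produced ordered states of Rydberg arrays [3] and superfluids of individually placed atoms [4]. Their duration is set by the smallest gap along the way, which beyond one dimension is usually estimated from small clusters or scaling arguments.

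This strategy is attractive for polar molecules. Damski *et al.* [5] proposed to prepare an MI with one atom of each of two species per site, to associate the pairs, and to melt the resulting molecular MI. Association in lattices has since been demonstrated [6], and molecular condensates have been obtained by evaporation [7]. The evidence for melting in Ref. [5] is a time-dependent Gutzwiller calculation. That ansatz treats all sites as uncorrelated, so it cannot establish that long-range order builds up, or how the required time grows with the size of the sample.

The closest exact results leave this question open. Reflection positivity proves equilibrium condensation for particle-hole symmetric lattice gases [8–10], including a superlattice model that also has a Mott phase [11]. It does not control the gap at fixed particle number. Recent Lee-Yang theorems [12] give a gap of at least $2\mu$ in the presence of a source $-\mu\sum_i(b_i+b_i^\dagger)$, but this bound vanishes when the particle number is conserved. For the conserving case, stable and Lorentzian polynomials have been used to prove that the ground-state energy is convex in the particle number [13].

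In this Letter we prove that melting succeeds in polynomial time. We first bound the gap at fixed particle number by the charge gap, and then bound the charge gap along the whole ramp, including the critical point. Finally, we construct the ramp and show that its end point is condensed. To our knowledge, no polynomial bound was previously known for a number-conserving passage through this transition in two or three dimensions.

We consider $M$ sites with occupations $n_i=0,\dots,m$, and the Hamiltonian ($\hbar=1$)

$$
H=-\sum_{i<j}J_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_{i<j}V_{ij}s_is_j+\sum_i\Big(v_is_i+\frac U2s_i^2\Big).\tag{1}
$$

Here $s_i=n_i-m/2$ and $b|n\rangle=\sqrt{n(m+1-n)}\,|n-1\rangle$, so that $[b^\dagger,b]=2s$. We assume that $U\ge0$, that the bonds with $J_{ij}>0$ connect all sites, and that

$$
|V_{ij}|\le 2J_{ij}.\tag{2}
$$

By the Perron-Frobenius theorem, the $N$-particle ground state is unique and has positive amplitudes. We denote its energy by $E_N$, and the gap above it at the same $N$ by $g$. Half of the charge gap is $\Delta=(E_{N+1}+E_{N-1}-2E_N)/2$.

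For the melting we take a periodic lattice with $M=L^d$, $d=2,3$, and even $L\ge4$, at the filling $Q\equiv\sum_is_i=0$. We set $J_{ij}=Jw_{ij}$ and $V_{ij}=Vw_{ij}$, with $0\le V\le2J$. We write $H=H_0+\lambda F$, where $H_0$ contains the first two sums in Eq. (1), and lower $\lambda$ to zero. Three cases are of interest.

(i) *Unit filling.* Here $m=2$, $F=\frac12\sum_is_i^2$, and $w_{ij}=1$ for nearest neighbors and zero otherwise. The on-site repulsion is reduced, as in Ref. [5], within the particle-hole symmetric three-state model of Ref. [14].

(ii) *Superlattice.* Here $m=1$, $w$ is as in (i), and $F=\sum_i\eta_is_i$, with $\eta_i=\pm1$ on the two sublattices [11]. Hard-core molecules initially fill the deeper sublattice. Unpolarized molecules have $V=0$.

(iii) *Dipolar exchange.* The molecules stay pinned in a plane, and the bosons are their $|1,1\rangle$ rotational excitations [15]. Here $m=1$, $F$ is a staggered light shift as in (ii), and $w_{ij}=|{\bf r}_i-{\bf r}_j|^{-3}$, summed over periodic images. A perpendicular electric field sets $V$.

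As in Ref. [5], we identify the superfluid by its order parameter. At fixed $N$ this is $\Phi=M^{-2}\sum_{i,j}\langle b_i^\dagger b_j\rangle$.

Our main result is that an explicit ramp takes the Mott product state to the ground state of $H_0$ with fidelity at least $1-\epsilon$. Its duration is $O[M^p\ln^2(M/\epsilon)/(\epsilon J)]$ at fixed $V/J$, with $p$ given below. The constant $c>0$ depends only on $d$.

| Case | Lower bound on $g$ for all $\lambda\ge0$ | $p$ | $\liminf_{L\to\infty}\Phi>0$ for |
|---|---|---|---|
| (i) | $2dV/M+cJ/M^3$ | 3 ($V>0$), 7 ($V=0$) | $V\le2J$ |
| (ii) | $2dV/M+cJ/M^3$ | 3 ($V>0$), 7 ($V=0$) | $V\le2J$ (3D), $V\le0.2J$ (2D) |
| (iii) | $5J/M^{3/2}$ | 4 | $V\le2J$ |

In the first stage we show that Eq. (2) implies

$$
g\ \ge\ \Delta\ \ge\ 0\tag{3}
$$

for any geometry, any potentials $v_i$, and any $0<N<mM$. The second inequality is the convexity of Ref. [13]. The first is the new ingredient.

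A polynomial is called stable if it has no zero with all variables in the open upper half-plane. We use two standard facts [16]. First, products, derivatives along directions with nonnegative components, setting a variable to zero, and limits all preserve stability, unless the result vanishes identically. Second, a nonzero quadratic form with nonnegative coefficients is stable if and only if its matrix has exactly one positive eigenvalue.

Let $m=1$, and label Fock states by their sets $S$ of occupied sites. To an operator $T$ we associate

$$
f_T(x,y)=\sum_{S,S'}T(S,S')\prod_{i\in S}x_i\prod_{i\notin S'}y_i .
$$

The polynomial of a product $T_1T_2$ is obtained by applying $\prod_i(\partial_{y_i'}+\partial_{x_i'})$ to $f_{T_1}(x,y')f_{T_2}(x',y)$ and setting $x'=y'=0$. Nonzero operator products therefore inherit stability.

A one-site factor $e^{-\tau vs}$ gives the stable polynomial $e^{-\tau v/2}x+e^{\tau v/2}y$. The exponential of a single bond term gives

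$$
\alpha_1(x_1x_2+y_1y_2)+\alpha_2(x_1y_2+x_2y_1)+\alpha_3(x_1y_1+x_2y_2),
$$

with $(\alpha_1,\alpha_2,\alpha_3)\propto(e^{-\tau V_{12}/2},\cosh\tau J_{12},\sinh\tau J_{12})$. The eigenvalues of this form are proportional to $\alpha_1+\alpha_2+\alpha_3$ and to the three numbers $\alpha_a-\alpha_b-\alpha_c$. The latter are nonpositive exactly when Eq. (2) holds. The Trotter formula then shows, as in Ref. [13], that $f_T$ is stable for $T=e^{-tH}$.

Now choose sets $R,R'$ of $N-1$ sites, two sites $i,j\notin R$, and two sites $k,l\notin R'$. Differentiate $f_T$ with respect to each $x$ in $R$ and each $y$ outside $R'\cup\{k,l\}$. Then set all variables except $x_i,x_j,y_k,y_l$ to zero. What remains is a stable quadratic form with zero diagonal. Writing $Ri$ for $R\cup\{i\}$, the products of its complementary coefficients are

$$
\begin{aligned}
\Pi_0&=T(R,R')\,T(Rij,R'kl),\\
\Pi_1&=T(Ri,R'k)\,T(Rj,R'l),\\
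\Pi_2&=T(Ri,R'l)\,T(Rj,R'k).
\end{aligned}
$$

The determinant of its Hessian is $\sum_a\Pi_a^2-2\sum_{a<b}\Pi_a\Pi_b$. This is nonpositive, since exactly one eigenvalue is positive (cf. Ref. [17]). By Heron's formula,

$$
\big|\sqrt{\Pi_1}-\sqrt{\Pi_2}\big|\le\sqrt{\Pi_0}\le\sqrt{\Pi_1}+\sqrt{\Pi_2}.\tag{4}
$$

We let $t\to\infty$ at fixed $M$. The ground states are positive, so $\Pi_{1,2}\,e^{2tE_N}$ and $\Pi_0\,e^{t(E_{N+1}+E_{N-1})}$ tend to positive constants. The right inequality in Eq. (4) gives $\Delta\ge0$. The left one gives $\Pi_1/\Pi_2=1+O(e^{-t\Delta})$. Thus

$$
\frac{T(S_1,S_1')\,T(S_2,S_2')}{T(S_1,S_2')\,T(S_2,S_1')}=1+O(e^{-t\Delta})\tag{5}
$$

whenever $S_1,S_2$ differ by the position of one particle, and $S_1',S_2'$ do as well.

The ratio in Eq. (5) is multiplicative along chains $S_1\to S_2\to S_3$, and likewise in the primed sets. Any two configurations are joined by at most $N$ one-particle moves, so Eq. (5) holds for all configurations. Every $2\times2$ minor of the $N$-particle block of $T$ is therefore $O(e^{-t(2E_N+\Delta)})$. The matrix of these minors is the antisymmetric square of the block, and has the eigenvalue $e^{-t(2E_N+g)}$. Hence $g\ge\Delta$.

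For $m>1$ we split each site into $m$ hard-core sublevels [18]. We keep $J_{ij}$, $V_{ij}$ and $v_i$ for all sublevels, and add a hopping amplitude $U/2$ between sublevels of the same site. On states symmetric within each site, this hopping equals $-\frac U2n(m-n)=\frac U2s^2+{\rm const}$, and we recover Eq. (1). The unique ground states are symmetric, and restriction to symmetric states cannot decrease $g$. This proves Eq. (3). The limit $m\to\infty$, at fixed $N$ and $mJ_{ij}$ with $V_{ij}=0$, extends it to the repulsive Bose-Hubbard model.

Equation (3) already settles the gap in case (iii). Let $w_*=\min_{i\ne j}w_{ij}$. Adding a constant $\xi$ to all $V_{ij}$ adds $\xi Q^2/2+{\rm const}$ to $H$. This leaves $g$ unchanged and shifts $\Delta$ by $\xi/2$. Condition (2) survives for

$$
-(2J+V)w_*\le\xi\le(2J-V)w_* .
$$

At the lower end, Eq. (3) gives $\Delta\ge(J+V/2)w_*$. At the upper end it gives $g\ge\Delta+(J-V/2)w_*$. Together,

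$$
g\ge2Jw_* .\tag{6}
$$

On the torus $w_*\ge(\sqrt2/L)^3$, which yields the entry in the table. No symmetry was used, so Eq. (6) also holds with open boundaries, vacancies, disorder, and any number of excitations. It applies in particular to the ferromagnetic dipolar XY model ramped in Ref. [3].

In the second stage we bound $\Delta$ in cases (i) and (ii). For $V>0$ this is an application of Gaussian domination [8,9]. To reach $V=0$, we exploit the fact that two successive hops across a bond generate an effective repulsion.

We exchange particles and holes on the sublattice $\eta=-1$. Then $F$ has the same form on every site, $Q=\sum_i\eta_is_i$, and each bond contributes $-JB_{ij}-Vs_is_j$, where $B_{ij}=b_i^\dagger b_j^\dagger+b_ib_j$.

The deep Mott regime is covered by a theorem of Yarotsky [19]. It states that a sum of identical on-site terms with a nondegenerate minimum keeps a unique ground state, and a size-independent gap, under a sufficiently weak translation-invariant perturbation of finite range. By continuity this ground state has $Q=0$. Hence there is a constant $\Lambda$ such that $g\ge J$ for $\lambda\ge\Lambda J$, and it remains to treat $\lambda\le\Lambda J$.

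The commutator $[b^\dagger,b]=2s$ gives

$$
B^2=b^{\dagger2}\!\otimes b^{\dagger2}+b^2\!\otimes b^2+\tfrac12\{b^\dagger,b\}\otimes\{b^\dagger,b\}+2\,s\otimes s .
$$

For $\tau>0$, the operator

$$
K_{ij}=1+\tau JB_{ij}+\tau^2J^2\big(\tfrac12B_{ij}^2-s_is_j\big)
$$

is thus a sum of terms $A\otimes A$ with real matrices $A$. It commutes with $s_i-s_j$. For a bond with $\eta_i=1$ and $\eta_j=-1$ we define

$$
G_{ij}(h)=K_{ij}\,e^{a[s_i^2+s_j^2-(s_i-s_j-h)^2]},\qquad 2a=\tau V+\tau^2J^2 .\tag{7}
$$

By construction, $G_{ij}(0)=e^{\tau JB_{ij}}e^{\tau Vs_is_j}+O(\tau^3J^3)$.

We group the bonds into $2d$ layers, according to their direction and the parity of their position along that direction. Each layer covers every site once. Let $P({\bf h})$ be $e^{-\tau\lambda F}$ times the product of all $G_{ij}(h_{ij})$, taken layer by layer, and let $Z({\bf h})={\rm Tr}\,[P({\bf h})P({\bf h})^\dagger]^\ell$.

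Cut the torus into two halves by a pair of planes through bonds. The corresponding reflection maps every layer to itself. On each cut bond, expand $K$ into its terms $A\otimes A$, and write $e^{-a(s_i-s_j-h)^2}$ as a Gaussian average over $k$ of $e^{-ikh}e^{iks_i}e^{-iks_j}$. Then $Z$ is an integral, with positive weight, of a phase times a trace over the left half times a complex-conjugated trace over the right half. The Cauchy-Schwarz inequality gives

$$
Z({\bf h})^2\le Z({\bf h}^L)\,Z({\bf h}^R).
$$

Here ${\bf h}^{L}$ and ${\bf h}^{R}$ vanish on the cut, agree with ${\bf h}$ on one half, and equal minus its mirror image on the other.

Among the configurations with $h_{ij}\in\{0,\pm h\}$, choose a maximizer of $Z$ with the largest number of zeros. If some $h_{ij}\ne0$, cut through that bond. Both ${\bf h}^L$ and ${\bf h}^R$ are then maximizers, and one of them has more zeros, a contradiction. So $Z({\bf h})\le Z(0)$, and $\ell\to\infty$ gives $\|P({\bf h})\|\le\|P(0)\|$.

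For uniform $h$, each layer acquires a factor that depends only on $Q$, and

$$
P({\bf h})=P(0)\,e^{ad(4hQ-h^2M)}.
$$

Denote by $\|\cdot\|_Q$ the norm within a sector. The choice $h=2Q/M$ gives $\|P(0)\|_Q\le e^{-4adQ^2/M}\|P(0)\|$. The full norm is therefore attained at $Q=0$, and

$$
\|P(0)\|_{\pm1}\le e^{-4ad/M}\,\|P(0)\|_0 .\tag{8}
$$

Apart from errors $O(\tau^3J^3)$ in each of its $O(M)$ factors, $P(0)P(0)^\dagger$ is a symmetric product formula for $e^{-2\tau H}$. For small $\tau JM$, the error of such a formula is of order $\tau^3$ times the norms of the double commutators of its terms [20]. These norms are $O(J^3M)$ by locality. Thus $-\ln\|P(0)\|_Q=\tau E_{N+Q}+O(\tau^3J^3M)$, where $N=mM/2$, and Eq. (8) becomes

$$
\Delta\ge\frac{2d}{M}(V+\tau J^2)-c'\tau^2J^3M .
$$

The constant $c'$ depends only on $d$, and may be enlarged freely. Taking $\tau=d/(c'JM^2)$ and using Eq. (3), we obtain

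$$
g\ge\frac{2dV}{M}+\frac{cJ}{M^3},\qquad c=\frac{d^2}{c'} .\tag{9}
$$

The power $1/M$ cannot be improved in general. At $V=2J$ and $\lambda=0$, $H$ is unitarily equivalent to the Heisenberg antiferromagnet. Rotational symmetry then gives $g\le\Delta$, so $g=\Delta$, and long-range order implies $\Delta=O(J/M)$ [21].

Having bounded the gap by a number $g_*$ for all $\lambda$, we construct the ramp, following the randomized method of Ref. [22]. We lower $\lambda$ along the staircase

$$
J+\lambda_j=J(1+\delta)^{n-j},\qquad j=0,\dots,n .
$$

Before each step we wait for a time equal to the sum of $q$ independent variables, each uniform in $[0,4/g_*]$. On average, this multiplies each coherence between the ground state and an excited state by a factor of modulus at most $2^{-q}$. The populations $p_j$ of the successive ground states $\psi_j$ therefore obey

$$
p_{j+1}\ge p_j-\|\psi_{j+1}-\psi_j\|^2-2^{1-q}.
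$$

Let $E(\lambda)$ be the ground-state energy, and let $W=MJ+2\|H_0\|=O(MJ)$. Second-order perturbation theory gives $\|\partial_\lambda\psi\|^2\le-E''/2g_*$. Moreover, $E'=\langle F\rangle$ varies by at most $M$, and $E-\lambda E'=\langle H_0\rangle$ by at most $2\|H_0\|$. Each step has length at most $\delta(J+\lambda)$, so the Cauchy-Schwarz inequality gives

$$
\sum_j\|\psi_{j+1}-\psi_j\|^2\le\frac{\delta}{2g_*}\int_0^{\lambda_0}(J+\lambda)(-E'')\,d\lambda\le\frac{\delta W}{2g_*}.
$$

The Mott product state minimizes $F$, and every other Fock state with $Q=0$ lies higher by at least 1. The variational principle then gives $1-p_0\le W/\lambda_0$. Altogether,

$$
1-p_n\le\frac W{\lambda_0}+\frac{\delta W}{2g_*}+n\,2^{1-q}.\tag{10}
$$

We take $\delta=2\epsilon g_*/3W$, the smallest $n$ for which $\lambda_0\ge3W/\epsilon$, and $q=\lceil\log_2(6n/\epsilon)\rceil$. Then $1-p_n\le\epsilon$, and the duration is at most

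$$
\frac{4nq}{g_*}=O\!\left[\frac{MJ}{\epsilon\,g_*^2}\ln^2\frac M\epsilon\right].\tag{11}
$$

Equations (6) and (9) now give the stated exponents. Since Eq. (10) holds on average, some fixed sequence of waiting times does at least as well. The order parameter of the prepared state differs from that of the ground state by $O(\sqrt\epsilon)$.

The same estimate holds for the reversed ramp, which provides the loading stage. Start from half-filled ground states of two hard-core atomic species whose mutual interaction is tuned to zero. Ramp (ii), run backwards at $V=0$, leaves exactly one atom of each species on every deep site with probability at least $1-2\epsilon$. Association then supplies the molecular MI.

It remains to show that the ground state of $H_0$ is condensed. For cases (i) and (ii) this is the known long-range order of the XXZ model, in the ranges given in the table [9,10]. For $1/r^3$ couplings we derive explicit bounds by the sum-rule method of Ref. [9].

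Let $X_i=(b_i+b_i^\dagger)/2$, with unitary Fourier transform $X_{\bf k}$. We write $C_{\bf r}=\langle X_0X_{\bf r}\rangle$, $D_{\bf r}=\langle s_0s_{\bf r}\rangle$, $\hat J=\sum_{\bf r}J_{\bf r}$, and

$$
\gamma_{\bf k}=\sum_{\bf r}\frac{J_{\bf r}}{\hat J}\cos{\bf k\cdot r},\qquad
\bar C=\sum_{\bf r}\frac{J_{\bf r}}{\hat J}C_{\bf r},\qquad
u=-\sum_{\bf r}\frac{V_{\bf r}}{2\hat J}D_{\bf r}.
$$

Nearest-neighbor and periodized $1/r^3$ couplings are both reflection positive [23]. For $J,V\ge0$, the lowest energy is consequently attained at $Q=0$, and the infrared bound holds for ${\bf k}\neq0$ [8–10]:

$$
\sum_e\frac{|\langle e|X_{\bf k}|\psi\rangle|^2}{\omega_e}\le\frac1{4\hat J(1-\gamma_{\bf k})},
$$

where $\omega_e$ are the excitation energies. The same sum with weight $\omega_e$ is half a double commutator. It equals $\hat Jc_{\bf k}$, with

$$
c_{\bf k}=\bar C+u+\frac1{2\hat J}\sum_{\bf r}(V_{\bf r}C_{\bf r}-2J_{\bf r}D_{\bf r})\cos{\bf k\cdot r}\ \ge0 .
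$$

The Cauchy-Schwarz inequality bounds $\langle X_{\bf k}^\dagger X_{\bf k}\rangle$ by the geometric mean of these two sums. We insert this bound into $\bar C=M^{-1}\sum_{\bf k}\gamma_{\bf k}\langle X_{\bf k}^\dagger X_{\bf k}\rangle$, whose ${\bf k}=0$ term is $\Phi/2$, and find

$$
\Phi\ge2\bar C-\frac1M\sum_{{\bf k}\ne0,\ \gamma_{\bf k}>0}\gamma_{\bf k}\sqrt{\frac{c_{\bf k}}{1-\gamma_{\bf k}}}.\tag{12}
$$

The energy per site is $-\hat J(2\bar C+u)$. Comparison with the product state that maximizes every $X_i$ gives $2\bar C+u\ge m^2/4$.

We now let $L\to\infty$. The dipolar lattice sum is

$$
\hat w({\bf k})=\sum_{{\bf r}\ne0}\frac{\cos{\bf k\cdot r}}{r^3}=\frac2{\sqrt\pi}\int_0^\infty\!dt\,\sqrt t\,\big[\theta_t(k_x)\theta_t(k_y)-1\big],
$$

where $\theta_t(k)=\sum_le^{-tl^2}\cos kl$. This function is positive and decreasing on $[0,\pi]$, and $\theta_t(0)\ge\sqrt{\pi/t}$. In terms of the Riemann and Dirichlet functions, $\hat w(0)=4\zeta(\frac32)\beta(\frac32)\simeq9.034<11\pi^2/12$.

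The minimum of $\hat w$ is at $(\pi,\pi)$. The even sublattice contributes $2^{-3/2}\hat w(0)$, so this minimum is $-\sigma\hat w(0)$, with $\sigma=1-2^{-1/2}$. Positivity of the structure factor then gives

$$
u\le\sigma\hat w(0)\langle s_i^2\rangle\,V/2\hat J.\tag{13}
$$

With $\kappa=\max(|k_x|,|k_y|)$, the same properties of $\theta_t$ give

$$
\hat w(0)-\hat w({\bf k})\ge\hat w(0)-\hat w(\kappa,0)\ge4\sum_{l\ge1}\frac{1-\cos\kappa l}{l^2}=\kappa(2\pi-\kappa).
$$

In case (iii) it follows that $\gamma_{\bf k}\le(12z^2-1)/11$, where $z=1-\kappa/\pi$ has density $2(1-z)$ on $[0,1]$. Hence

$$
\int_{\gamma_{\bf k}>0}\frac{d^2k}{(2\pi)^2}\frac{\gamma_{\bf k}^2}{1-\gamma_{\bf k}}\le\frac1{66}\int_0^1\frac{(12z^2-1)^2}{1+z}\,dz=\frac{121\ln2-72}{66}<0.18 .
$$

The average of $c_{\bf k}$ is $\bar C+u$, so Eq. (12) gives $\Phi\ge2\bar C-\sqrt{0.18(\bar C+u)}$. Set $\nu=\sigma V/2J$. By Eq. (13), $u\le\nu/4$, and thus $\bar C\ge(1-\nu)/8$. After replacing $u$ by $\nu/4$, the bound increases with $\bar C$ in this range. The condensate fraction $2\Phi$ therefore satisfies

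$$
2\Phi\ge\frac{1-\nu}2-0.3\sqrt{1+\nu}.\tag{14}
$$

This bound equals 20% at $V=0$, and stays positive up to $V=2J$. For comparison, no state of half-filled hard-core bosons exceeds 50% in the large-size limit.

Equation (12) also applies to case (i) in 2D when the full $1/r^3$ repulsion is kept together with nearest-neighbor tunneling. This is the model closest to that of Ref. [5]. For $V\le J/2$, Eq. (13) gives $u<0.17$, so $\bar C>0.41$. Using $|C_{\bf r}|,|D_{\bf r}|\le1$, we find for $\gamma_{\bf k}>0$

$$
c_{\bf k}\le\bar C+0.74+\gamma_{\bf k}\le(\bar C+0.74)(1+\gamma_{\bf k}).
$$

The integral of $\gamma\sqrt{(1+\gamma)/(1-\gamma)}$ over $\gamma>0$, with measure $d^2k/(2\pi)^2$, is below $0.65$ [9,10]. Thus $\Phi\ge2\bar C-0.65\sqrt{\bar C+0.74}>0.12$. The gap of a finite lattice is positive, so Eq. (10) shows that a sufficiently slow ramp creates this dipolar condensate too.

We have not proved a polynomial time for this last model, because its tail violates Eq. (2). For the untruncated Bose-Hubbard model we have proved Eq. (3), but no polynomial bound on $\Delta$. Our estimates assume a single band, no losses and ideal association. The times in Eq. (11) are sufficient ones, and are probably far longer than necessary.

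In summary, we have shown that the melting stage proposed in Ref. [5] can be controlled beyond mean-field theory. The gap at fixed particle number is at least half of the charge gap, and in cases (i)–(iii) it is bounded below by an inverse power of the volume along the entire ramp. In the parameter ranges of the table, a number-conserving ramp of polynomial duration therefore turns the Mott product state into a condensate.

---

[1] M. P. A. Fisher *et al.*, Phys. Rev. B **40**, 546 (1989); D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998); M. Greiner *et al.*, Nature **415**, 39 (2002).

[2] A. S. Sørensen *et al.*, Phys. Rev. A **81**, 061603(R) (2010).

[3] C. Chen *et al.*, Nature **616**, 691 (2023).

[4] W. J. Eckner *et al.*, arXiv:2512.24374.

[5] B. Damski, L. Santos, E. Tiemann, M. Lewenstein, S. Kotochigova, P. Julienne, and P. Zoller, Phys. Rev. Lett. **90**, 110401 (2003).

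[6] S. A. Moses *et al.*, Science **350**, 659 (2015); L. Reichsöllner *et al.*, Phys. Rev. Lett. **118**, 073201 (2017).

[7] N. Bigagli *et al.*, Nature **631**, 289 (2024).

[8] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[9] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); J. Stat. Phys. **53**, 1019 (1988).

[10] K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988); J. E. Björnberg and D. Ueltschi, arXiv:2204.12896.

[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[12] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401. The sharp constant is from the latter.

[13] W. Jiang, arXiv:2609.25037; D. Wei, arXiv:2609.26802.

[14] E. Altman and A. Auerbach, Phys. Rev. Lett. **89**, 250404 (2002). This model takes the two boson matrix elements to be equal.

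[15] A. V. Gorshkov *et al.*, Phys. Rev. Lett. **107**, 115301 (2011). Ordering of such excitations is discussed by D. Peter *et al.*, Phys. Rev. Lett. **109**, 025303 (2012), and by M. P. Kwasigroch and N. R. Cooper, Phys. Rev. A **90**, 021605(R) (2014).

[16] Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).

[17] P. Brändén, Adv. Math. **216**, 302 (2007).

[18] This device goes back to R. B. Griffiths, J. Math. Phys. **10**, 1559 (1969).

[19] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[20] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[21] T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[22] S. Boixo, E. Knill, and R. D. Somma, Quantum Inf. Comput. **9**, 833 (2009); H.-T. Chiang, G. Xu, and R. D. Somma, Phys. Rev. A **89**, 012314 (2014).

[23] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
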